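\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\kk{\Bbbk}
\def\Ab{\overline{A}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-level semi-standard graded CM domains]{A short proof of the divisibility theorem for non-level semi-standard graded Cohen--Macaulay domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a semi-standard graded Cohen--Macaulay domain over an algebraically closed field, with $h$-vector $(h_0,h_1,h_2)$. Higashitani and Yanagawa proved in characteristic $0$ that $h_1+1$ divides $h_2$ unless $A$ is level. We give a short proof which works in every characteristic. It evaluates one Koszul cycle at $h_1+1$ points, counts quadrics, and computes the dimension of a vector space over two fields. We also shorten the verification of the Ehrhart rings which realize all the vectors $(1,h,(h+1)n)$.
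\end{abstract}

\maketitle

\section{Introduction}
Let $A=\bigoplus_{i\ge 0}A_i$ be a finitely generated commutative graded algebra over a field $A_0=\kk$. One calls $A$ {\it semi-standard graded} when it is module-finite over its subalgebra $\kk[A_1]$, and {\it standard graded} when it equals this subalgebra. In either case the {\it $h$-vector} $(h_0,\ldots,h_s)$ of $A$ is defined by
$$\sum_{i\ge 0}(\dim_\kk A_i)\,t^i=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^d},\qquad d=\dim A,\quad h_s\ne 0.$$
Here $h_0=1$, and the sum of the $h_i$ is the multiplicity $\deg A$. When $A$ is Cohen--Macaulay, its graded canonical module $\omega_A$ begins in degree $d-s$.

\begin{dfn}
A Cohen--Macaulay semi-standard graded ring $A$ is {\it level} if every homogeneous minimal generator of $\omega_A$ has degree $d-s$.
\end{dfn}

Suppose that $\kk$ is algebraically closed of characteristic $0$. By \cite[Corollary~3.11]{Y}, standard graded Cohen--Macaulay domains with $s=2$ are level. Higashitani and Yanagawa \cite[Theorems~1.3 and~3.5]{HY} showed that semi-standard ones can fail to be level only under a divisibility condition. We reprove their theorem, with no assumption on the characteristic.

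\begin{theorem}[see Theorem~\ref{main}]\label{main0}
Let $A$ be a Cohen--Macaulay semi-standard graded ring over an algebraically closed field $\kk$, with $h$-vector $(h_0,h_1,h_2)$. Suppose that $B=\kk[A_1]$ is a domain (for instance, that $A$ is). If $A$ is not level, then $h_1>0$ and $h_1+1$ divides $h_2$.
\end{theorem}

The proof in \cite{HY}, which is the only one we know of, first reduces to a curve by Bertini's theorem. It obtains $\deg B=h_1+1$ from Harris's uniform position theorem and a Gorenstein criterion for finite sets of points. It then applies the classification of varieties of minimal degree, and that of maximal Cohen--Macaulay modules over Veronese subrings of $\kk[x,y]$.

We use none of these results, and there is no induction or reduction of the dimension. Put $c=h_1$. If $A$ is not level, its Koszul complex has a non-trivial cycle which is a multilinear form in $c+1$ arguments. Substituting $c-1$ out of $c+1$ suitable points of $\operatorname{Spec}B$ into this form gives $\binom{c+1}{2}$ quadratic relations of $B$, and they are independent because an evaluation matrix is diagonal. Counting dimensions in degree $2$ shows that $B$ has rank $c+1$ over a linear Noether normalization. Since $B$ is a domain, this rank divides the rank $1+c+h_2$ of $A$. Beyond textbook facts on Cohen--Macaulay rings and Koszul complexes, we need only the Nullstellensatz and the irreducibility of a product of irreducible varieties.

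Several of these steps have precedents. The translation of non-levelness into a linear syzygy is also the starting point of \cite[Lemma~2.2]{HY}. The lower bound for the number of quadrics in such a syzygy is due to Green \cite{G1}; see also \cite[Proposition~3.26]{AN}. (We take these two references from \cite[\S5]{KMP}, and have not compared their proofs with the one below.) Studying a syzygy through general points of the variety is likewise a known device \cite{G2,Eh}. The equality $\deg B=c+1$ could be quoted from Green's $K_{p,1}$ theorem \cite{G2} in characteristic $0$, or deduced from the bound and Castelnuovo's theorem on quadrics (see \cite[Theorem~1.3]{HK}). That would only move the work elsewhere, so we prove the bound directly and replace Castelnuovo's theorem by the dimension count. Finally, for Ehrhart rings, Katth\"an and Yanagawa \cite[\S3.3]{KY} derive the divisibility from a lattice index, relying on \cite[Proposition~3.4]{HY} for the link with levelness. Our last step is the field-theoretic form of their observation.

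Every pair $(h_1,h_2)$ allowed by Theorem~\ref{main0} occurs, by \cite[Theorem~4.5]{HY}. For completeness we give a short proof of this as well.

\begin{theorem}[see Theorem~\ref{ehr}]
For all integers $h,n\ge 1$, some lattice tetrahedron has a non-level Ehrhart ring with $h$-vector $(1,h,(h+1)n)$.
\end{theorem}

\section{Preliminaries}
In this section and the next, $\kk$ is algebraically closed, and $A$ is a $d$-dimensional Cohen--Macaulay semi-standard graded ring with $h$-vector $(1,c,h_2)$. We fix the following notation.
\begin{itemize}
\item $V=A_1$, and $S=\Sym V$ is the ring of polynomial functions on the dual space $V^*$. We write $B=\kk[A_1]=S/I$. The graded ideal $I$ contains no non-zero linear form.
\item $\theta_1,\ldots,\theta_d\in V$ is a system of parameters of $A$, which exists because $\kk$ is infinite. We set $R=\kk[\theta_1,\ldots,\theta_d]$ and $\Ab=A/(\theta_1,\ldots,\theta_d)$.
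\item $y_1,\ldots,y_c$ complete $\theta_1,\ldots,\theta_d$ to a basis of $V$.
\end{itemize}

As $A$ is Cohen--Macaulay, $\theta_1,\ldots,\theta_d$ is a regular sequence and $\Ab$ has Hilbert function $1,c,h_2,0,\ldots$. Moreover, homogeneous lifts of a $\kk$-basis of $\Ab$ form a basis of $A$ over the polynomial ring $R$. So $A$ is $R$-free of rank $1+c+h_2$, and $1,y_1,\ldots,y_c$ is part of a basis.

\begin{lem}\label{socle}
The ring $A$ is non-level if and only if $y\Ab_1=0$ for some $0\ne y\in\Ab_1$.
\end{lem}

\begin{proof}
We have $\omega_A\otimes_A\Ab\cong\Hom_\kk(\Ab,\kk)(-d)$ by \cite[\S3.6]{BH}. Hence the minimal generators of $\omega_A$ of degree $d-i$ are dual to the degree $i$ part of the socle of $\Ab$, and $A$ is level exactly when this socle lies in degree $2$. The socle has no part of degree $0$. Since $\Ab_i=0$ for $i\ge3$, an element of $\Ab_1$ is in the socle if and only if it annihilates $\Ab_1$.
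\end{proof}

The next lemma writes out the Koszul cycle given by such an element.

\begin{lem}\label{cycle}
If $A$ is not level, then $c\ge1$, and there is a multilinear form $z:(V^*)^{c+1}\to\kk$, alternating in its last $c$ arguments, such that the quadrics
$$q_u(x):=z(x,x,u),\qquad u\in(V^*)^{c-1},$$
all belong to $I$ and are not all zero.
\end{lem}

\begin{proof}
Take $y$ as in Lemma~\ref{socle}; its existence gives $c\ge1$. Dividing out a regular sequence preserves Koszul homology \cite[Corollary~1.6.13(b)]{BH}, so there is a graded isomorphism
$$H_c(\theta_1,\ldots,\theta_d,y_1,\ldots,y_c;A)\cong H_c(y_1,\ldots,y_c;\Ab).$$
On the right, $y\otimes y_1\wedge\cdots\wedge y_c$ is a non-zero class of degree $c+1$. Thus the degree $c+1$ part
$$\textstyle\bigwedge^{c+1}V\longrightarrow V\otimes\bigwedge^{c}V\longrightarrow A_2\otimes\bigwedge^{c-1}V$$
of the Koszul complex of $A$ has a cycle $z\in V\otimes\bigwedge^cV$ which is not a boundary.

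Identify $v_1\wedge\cdots\wedge v_r$ with the alternating form $(u_1,\ldots,u_r)\mapsto\det(v_i(u_j))$ on $V^*$. Then the middle term consists of the $(c+1)$-linear forms alternating in the last $c$ arguments. Expansion of the determinant along its first column shows that the first map is the inclusion of the forms alternating in all arguments, and that the second sends $z$ to $u\mapsto(q_u\bmod I)$. Hence every $q_u$ lies in $I$. If every $q_u$ were zero, then $z$ would vanish whenever two adjacent arguments agree. It would then be alternating, that is, a boundary.
\end{proof}

\section{$h_1+1$ divides $h_2$ in every characteristic}
We begin with the case of Green's bound that we need.

\begin{prop}[cf.\ \cite{G1}]\label{quadrics}
If $B$ is a domain and $A$ is not level, then $\dim_\kk I_2\ge\binom{c+1}{2}$.
\end{prop}

\begin{proof}
Let $X\subset V^*$ be the zero set of $I$. By the Nullstellensatz, $X$ is an irreducible cone which spans $V^*$. With $z$ and $q_u$ as in Lemma~\ref{cycle}, consider the multilinear form
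$$b(x,x',u):=z(x,x',u)+z(x',x,u)=q_u(x+x')-q_u(x)-q_u(x').$$
It has two properties.

(a) {\it If $p\in X$ is an entry of $u$, then $b(p,x,u)=b(x,p,u)=0$ for all $x$.} Indeed, $z(x,p,u)=0$ because $p$ is repeated among the last $c$ arguments. Exchanging $x$ with that entry of $u$ gives $z(p,x,u)=-z(p,p,u')=-q_{u'}(p)=0$, where $u'$ is the resulting tuple.

(b) {\it The form $b$ is not identically zero on $X^{c+1}$.} Otherwise $b=0$, since $X$ spans $V^*$, and so each $q_u$ is additive. But $q_u$ vanishes on $X$, and every vector of $V^*$ is a sum of points of $X$. Thus all $q_u$ would be zero, contrary to Lemma~\ref{cycle}.

For $(p_0,\ldots,p_c)\in X^{c+1}$ and $0\le i<j\le c$, let $u_{ij}$ be the tuple left after deleting $p_i$ and $p_j$. By (b), each $b(p_i,p_j,u_{ij})$ is a non-zero regular function on the irreducible variety $X^{c+1}$. Choose $(p_0,\ldots,p_c)$ so that none of these functions vanishes. For $k<l$ we have
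$$q_{u_{ij}}(p_k+p_l)=b(p_k,p_l,u_{ij}).$$
This is non-zero if $(k,l)=(i,j)$. Otherwise $p_k$ or $p_l$ is an entry of $u_{ij}$, and it is zero by (a). Therefore the $\binom{c+1}{2}$ quadrics $q_{u_{ij}}\in I_2$ are linearly independent.
\end{proof}

\begin{theorem}\label{main}
If $B$ is a domain and $A$ is not level, then $h_1>0$, and $h_1+1$ divides $h_2$.
\end{theorem}

\begin{proof}
We have $h_1=c>0$ by Lemma~\ref{socle}. Consider the free $R$-module
$$M:=R\oplus Ry_1\oplus\cdots\oplus Ry_c\subset B.$$
A basis of $M_2$ is formed by the monomials $\theta_i\theta_j$ and $\theta_iy_j$, that is, by all quadratic monomials of $S$ except the $\binom{c+1}{2}$ monomials $y_iy_j$. Proposition~\ref{quadrics} gives
$$\dim_\kk M_2=\dim_\kk S_2-\binom{c+1}{2}\ge\dim_\kk S_2-\dim_\kk I_2=\dim_\kk B_2.$$
Hence $y_iy_j\in M$ for all $i,j$. So $M$ is a subalgebra containing $V$, and $M=B$.

Let $K$ be the fraction field of $R$. The domain $K\otimes_RB$ has dimension $c+1$ over $K$, so it is a field. Now $K\otimes_RA$ is a vector space over this field, and its dimension over $K$ is $1+c+h_2$. Thus $c+1$ divides $1+c+h_2$, and hence $h_2$.
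\end{proof}

This completes the proof of Theorem~\ref{main0}. The same argument recovers \cite[Propositions~3.4 and~3.6]{HY}, again in any characteristic.

\begin{prop}
Let $B$ be a domain. Then $A$ is non-level if and only if $h_1>0$ and $\deg B=h_1+1$. In this case $A$ is not standard graded, and its Cohen--Macaulay type is $h_1+h_2$.
\end{prop}

\begin{proof}
Note that $\deg B$ is the rank of $B$ over $R$. If $A$ is not level, we have seen that $c>0$ and $B=M$, so $\deg B=c+1$. Conversely, let $c>0$ and $\deg B=c+1$. Then $B/M$ is a torsion submodule of the free $R$-module $A/M$, so $B=M$ and $A\ne B$. Since $B_2=M_2\subset(\theta_1,\ldots,\theta_d)A$, we get $\Ab_1\Ab_1=0$. Hence $A$ is not level, and the socle of $\Ab$ is $\Ab_1\oplus\Ab_2$, of dimension $h_1+h_2$.
\end{proof}

\begin{rem}
The assumption $s=2$ served only to produce a socle element of degree $1$ in $\Ab$. For an arbitrary $h$-vector, the proof shows that if $B$ is a domain and $\omega_A$ has a minimal generator of degree $d-1$, then $h_1+1$ divides $\deg A$.
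\end{rem}

\begin{rem}
Lemma~\ref{socle} holds over any field, provided that $A_1$ contains a system of parameters. Theorem~\ref{main} does not. Let $\alpha=\sqrt[6]{2}$ and $A=\QQ[t,\alpha t,\alpha^3t,\alpha^4t]$, graded by $\deg t=1$. This is a one-dimensional domain with Hilbert function $1,4,6,6,\ldots$, so its $h$-vector is $(1,3,2)$. It is not level, since $(\alpha^3t)A_1=tA_1$, but $4$ does not divide $2$.
\end{rem}

\section{Non-level Ehrhart rings}
In this section $\kk$ is any field. The {\it Ehrhart ring} $\kk[P]$ of a $3$-dimensional lattice polytope $P\subset\RR^3$ is spanned by the Laurent monomials $X_1^{a_1}X_2^{a_2}X_3^{a_3}Z^m$ with $m\ge0$ and $(a_1,a_2,a_3)\in mP\cap\ZZ^3$, and is graded by $m$. We recall from \cite[\S6.3]{BH} that it is a normal Cohen--Macaulay semi-standard graded domain of dimension $4$, with $s\le3$. Furthermore, $h_1+4$ is the number of lattice points of $P$, $h_3$ is the number of its interior lattice points, and $h_0+\cdots+h_3=3!\operatorname{vol}(P)$.

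The tetrahedron below is that of \cite[Theorem~4.5]{HY}, after an affine unimodular change of coordinates.

\begin{theorem}\label{ehr}
For integers $h,n\ge1$, let $P$ be the convex hull of
$$v_0=(0,0,0),\quad v_1=(h+1,0,0),\quad v_2=(0,0,1),\quad v_3=(1,n+1,1).$$
Then $A=\kk[P]$ is non-level and has $h$-vector $(1,h,(h+1)n)$.
\end{theorem}

\begin{proof}
A lattice point of $P$ has last coordinate $0$ or $1$. So it is one of the $h+2$ lattice points of the edge $v_0v_1$, or it is $v_2$ or $v_3$. This gives $h_1=h$ and $h_3=0$. Since $3!\operatorname{vol}(P)=(h+1)(n+1)$, we obtain $h_2=(h+1)n$.

The four degree $1$ monomials of the vertices form a system of parameters, because every monomial of $A$ has a power in the subalgebra they generate. Put $y_i=X_1^iZ$ for $0\le i\le h+1$. Then $y_0$ and $y_{h+1}$ are among the parameters, and $y_1,\ldots,y_h$ give a basis of $\Ab_1$. A product $y_iy_j$ equals $y_0y_{i+j}$ if $i+j\le h+1$, and $y_{h+1}y_{i+j-h-1}$ otherwise. Hence $\Ab_1\Ab_1=0$, and Lemma~\ref{socle} shows that $A$ is not level.
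\end{proof}

\end{document}
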